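\documentclass[12pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[top=1.25in,bottom=1.25in,right=1in,left=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cl}{cl}
\newcommand{\ta}{\operatorname{tree-\alpha}}
\def\dd{\hbox{-}}
\newcommand{\mca}{\mathcal}
\newcommand{\poi}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb E}

\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox)\ \textit{#1}\par\medskip}

\title{Graphs with Few Induced Cycle Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
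Write $\cl(G)$ for the number of different lengths of induced cycles in a graph $G$.
Chudnovsky and Maier proved that graphs with bounded $\cl(G)$ and with no large clique or induced biclique have bounded treewidth.
We allow cliques and determine the bound up to a constant in the exponent: if $\cl(G)\le c$ and $G$ has no induced $K_{t,t}$, then the tree-independence number of $G$ is at most $\binom{c+t}{t}^{O(1)}$, and this is best possible for all $c\ge1$ and $t\ge2$.
The same bound holds for treewidth if $K_{t,t}$ is excluded as a subgraph.
We also answer their question by giving, for every fixed $k$, a polynomial-time algorithm that decides whether $\cl(G)\ge k$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\poi$ for the set of positive integers and $\poi_k$ for $\{1,\dots,k\}$.
All graphs are finite and simple.
A graph is \textit{$H$-free} if none of its induced subgraphs is isomorphic to $H$.
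By a \textit{path in $G$} we always mean an induced path.
For a path $P$, we write $\|P\|$ for its number of edges, $P^*$ for its interior, and $u\dd P\dd v$ for its subpath between $u$ and $v$.
We identify a set of vertices with the subgraph it induces, and connected sets are nonempty.
For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all neighbors of its vertices, $N(X)=N[X]\setminus X$, and $\alpha(X)$ is the size of a largest stable subset of $X$.

A \textit{tree decomposition} of $G$ assigns a set of vertices, called a \textit{bag}, to each node of a tree, so that the two ends of each edge lie in a common bag and the bags containing any given vertex form a nonempty subtree.
The \textit{treewidth} $\tw(G)$ is the least $k$ for which all bags can be given size at most $k+1$.
The \textit{tree-independence number} $\ta(G)$, introduced in \cite{DMS,Yolov}, is the least $k$ for which all bags $B$ can be made to satisfy $\alpha(B)\le k$.
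Finally, $\cl(G)$ is the number of integers that occur as the length of an induced cycle of $G$.

The algorithm of Berger, Seymour, and Spirkl \cite{BSS} for non-shortest induced paths decides in polynomial time whether $\cl(G)\ge2$.
Chudnovsky and Maier \cite{CM} did the same for $\cl(G)\ge3$, and asked whether $\cl(G)\ge k$ can be tested in polynomial time for every fixed $k$.
We show that it can.

\begin{theorem}\label{thm:algo}
Let $k\in\poi$.
There is an algorithm that, given an $n$-vertex graph $G$, runs in time $n^{O(k^9)}$ and returns $\min\{k,\cl(G)\}$ induced cycles of $G$ of pairwise different lengths.
\end{theorem}

Under the Exponential Time Hypothesis, the exponent has to be at least linear in $k$ (Theorem~\ref{thm:hard}).
The algorithm rests on the following subroutine, which assumes nothing about treewidth.

\begin{theorem}\label{thm:paths}
Let $c\in\poi$.
There is an algorithm that, given an $n$-vertex graph $G$ with $\cl(G)\le c$ and distinct vertices $a,b$, runs in time $n^{O(c^9)}$ and returns one induced $a\dd b$ path of every length for which such a path exists.
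\end{theorem}

The main theorem of \cite{CM} says that $\{K_{t+1},K_{t,t}\}$-free graphs with $\cl(G)\le c$ have treewidth at most some $f(c,t)$.
The function $f$ is not made explicit there, and it arises from many nested applications of Ramsey's theorem.
Our main result needs no hypothesis on cliques and has an explicit bound.
By Ramsey's theorem, it implies the theorem of \cite{CM}.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for all $c,t\in\poi$, every $K_{t,t}$-free graph $G$ with $\cl(G)\le c$ satisfies
\[
\ta(G)\le\binom{c+t}{t}^{C}.
\]
\end{theorem}

The same proof bounds the treewidth directly.

\begin{theorem}\label{thm:tw}
There is a constant $C$ such that the following hold for all $c,t\in\poi$ and every graph $G$ with $\cl(G)\le c$.
\begin{enumerate}[\rm (a)]
\item If $G$ is $\{K_{t+1},K_{t,t}\}$-free, then $\tw(G)\le\binom{c+2t}{t}^{C}$.
\item If $G$ has no subgraph isomorphic to $K_{t,t}$, then $\tw(G)\le\binom{c+t}{t}^{C}$.
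\end{enumerate}
\end{theorem}

We have not optimized $C$; the value $2400$ works in both theorems.
Apart from the value of $C$, Theorems~\ref{thm:main} and~\ref{thm:tw}(b) are best possible over the whole range, and Theorem~\ref{thm:tw}(a) is best possible whenever $c\ge t$.

\begin{theorem}\label{thm:lower}
There is a constant $\eps>0$ such that for all $c\ge1$ and $t\ge2$, some bipartite graph $G$ with no $K_{t,t}$ subgraph satisfies $\cl(G)\le c$ and
\[
\tw(G)+1\ge\ta(G)\ge\eps\binom{c+t}{t}^{\eps}.
\]
\end{theorem}

Most of the related work concerns graphs with no induced cycle longer than $r$, and in particular $P_r$-free graphs; for these, $\cl(G)\le r-2$.
Hajebi and Spirkl \cite{HS} proved, as part of a more general theorem, that $\{P_r,K_{t,t}\}$-free graphs have bounded tree-independence number.
Their proof uses hypergraph Ramsey theory, while Theorem~\ref{thm:main} gives the bound $\binom{r+t}{t}^{O(1)}$.
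Nikabadi and Rz\k{a}\.zewski \cite{NR} extended their result to $K_{t,t}$-free graphs of bounded induced $P_r$-packing treewidth, and Be\v{s}ter \v{S}torgel, Choi, Koerts, and Vasi\'c \cite{BCKV} bounded the tree-independence number of $K_{1,t}$-free graphs with no long induced cycle.
Wei{\ss}auer \cite{Weissauer} showed that excluding long induced cycles and a biclique subgraph bounds the treewidth.
For $d$-degenerate graphs with no induced cycle longer than $r$, Gartland, Lokshtanov, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski \cite{GLPPR} obtained the bound $(dr)^{O(r)}$.
Theorem~\ref{thm:tw}(b) improves this to $\binom{r+d}{d}^{O(1)}$, which is polynomial in $r$ for fixed $d$.

Two quantitative gaps remain.
In Section~\ref{sec:lower}, we explain why the second one is equivalent to a case of the Erd\H{o}s--Hajnal conjecture.

\begin{question}
Can one decide whether $\cl(G)\ge k$ in time $n^{O(k)}$?
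\end{question}

\begin{question}\label{q:EH}
For fixed $c$, can the bound in Theorem~\ref{thm:tw}(a) be made polynomial in $t$?
\end{question}

\subsection{Key structures}\label{sec:key}

Let $G$ be a graph.
Two sets of vertices \textit{touch} if they intersect or some edge joins them; here a vertex $v$ is treated as $\{v\}$.
For $I\subseteq V(G)$, a set $Z$ is \textit{$I$-balanced} if no component of $G\setminus Z$ contains more than $|I|/2$ vertices of $I$.

A \textit{frame} in $G$ is a pair $(P,D)$, where $P$ is a path and $D$ is a connected set that does not touch $P$.
The vertices of $N(P)\cap N(D)$ are the \textit{attachments} of the frame.

In order to treat treewidth and tree-independence number together, we let $\sigma(Y)$ stand for either $|Y|$ or $\alpha(Y)$.
In both cases $\sigma$ is monotone and subadditive, and it is additive on sets that do not touch.
Moreover, every set $Y$ has a \textit{witness}: a subset $I$ with $|I|=\sigma(Y)$ such that $\sigma(J)=|J|$ for all $J\subseteq I$.

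The remaining definitions depend on $\sigma$ and on three numbers $c,t,M\in\poi$.
We set
\[
\rho=36c^9,\qquad K=\binom{c+t}{t},\qquad h=K^{16}.
\]
Since $K\ge c+t\ge2$, we have $2\rho+1\le h$.
A set $F\subseteq V(G)$ is \textit{small} if $\sigma(F)\le M$.
The graph $G$ is \textit{thin} if
\begin{itemize}
\item $\cl(G)\le c$; and
\item every set that is not small has a subset $I$ of size $c+t$ such that $\bigcap_{v\in J}N[v]$ is small for every $J\subseteq I$ with $|J|=t$.
\end{itemize}
A random set $X\subseteq V(G)$ is \textit{spread} if $1\le|X|\le h$ always holds and $\Pr(X\cap F\ne\varnothing)\le h^{-143}$ for every small set $F$.
For distinct nonadjacent vertices $a$ and $b$, an \textit{$a\dd b$ flow} is a random $a\dd b$ path $Q$, together with a set $X(Q)\subseteq Q^*$ called its \textit{core}, such that
\begin{enumerate}[\rm (F1)]
\item $X(Q)$ is spread; and
\item for every connected set $Y$, the probability that $Y$ touches $Q^*$ but not $X(Q)$ is at most $h^{-4}$.
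\end{enumerate}

\subsection{Proof outline and organization}

Everything is built on Theorem~\ref{thm:frame}, proved in Section~\ref{sec:frames}: if $\cl(G)\le c$, then the attachments of a frame $(P,D)$ are dominated by $\rho$ vertices of $P$.
Thus a path of any length acts on a component of its non-neighborhood as if it had only $\rho$ vertices.
This generalizes the observation of \cite{CM} that a large dome (roughly, a frame in which $D$ and the attachments form a subdivided star) yields many cycle lengths.

In Section~\ref{sec:reduce}, we reduce Theorems~\ref{thm:main} and~\ref{thm:tw} to two statements about thin graphs.
The first is that independent spread sets rarely touch, and is proved in Section~\ref{sec:sparse}.
The second is that two vertices that are hard to separate are joined by a flow, and is proved in Section~\ref{sec:flow} by a fixed point argument.
Given these, a thin graph with no suitable balanced separator contains a frame that contradicts Theorem~\ref{thm:frame}.
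Section~\ref{sec:lower} contains the lower bound.
Section~\ref{sec:algo} contains the algorithms and depends only on Section~\ref{sec:frames}.

Several of our tools come from earlier work.
Lemma~\ref{lem:gyarfas} uses the Gy\'arf\'as path argument \cite{Gyarfas}.
The plan of combining dominated balanced separators with separators for pairs of vertices follows \cite{CHLS,HS}.
Fractional covers by sets of small stability number, and random paths dual to them, were used by Chudnovsky, E~S, and Lokshtanov \cite{CEL} to obtain polylogarithmic bounds.
Section~\ref{sec:sparse} uses dependent random choice \cite{FS} in the spirit of Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST}.

\section{Analyzing frames}\label{sec:frames}

In this section, we prove the following.

\begin{theorem}\label{thm:frame}
Let $c\in\poi$, let $G$ be a graph with $\cl(G)\le c$, and let $(P,D)$ be a frame in $G$.
Then there is a set $X\subseteq P$ with $|X|\le\rho=36c^9$ such that every attachment has a neighbor in $X$.
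\end{theorem}

We will mostly apply this when $D$ is a component of $G\setminus N[P]$.
Then every vertex of $N(D)$ is an attachment, so $N(D)\subseteq N(X)$, and $D$ is also a component of $G\setminus N[X]$.
This conclusion holds trivially when $P$ is empty.

Fix $c$, $G$, and $(P,D)$ as in the theorem, and name the vertices of $P$ by consecutive integers.
The \textit{span} of an attachment $s$ is the smallest interval of $P$ that contains all neighbors of $s$ in $P$.
A \textit{gap} of $s$ is a pair $(l,r)$ of neighbors of $s$ with $l<r$ and with no neighbor of $s$ between them.
Its \textit{length} is $r-l$.
A gap gives an induced cycle of length $r-l+2$, so at most $c$ numbers occur as lengths of gaps.
All other cycles in this section come from the next observation.

\sta{\label{sta:close} Let $s,s'$ be attachments, and let $i<j$ satisfy $N(s)\cap[i,j]=\{i\}$ and $N(s')\cap[i,j]=\{j\}$.
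If $L$ is an $s\dd s'$ path whose interior does not touch $[i,j]$, then $L\cup[i,j]$ is an induced cycle of length $\|L\|+j-i+2$.}

Since $D$ is connected, every two attachments are joined by a path whose (possibly empty) interior lies in $D$.

\subsection{Spans with a common point}

\begin{lemma}\label{lem:common}
For every $p\in P$, there is a set of at most $3c^4$ vertices of $P$ that contains a neighbor of every attachment whose span contains $p$.
\end{lemma}

\begin{proof}
Every such attachment is adjacent to $p$ or has a gap $(l,l+g)$ with $l<p<l+g$.
Fix one of the at most $c$ possible values of $g$.
Consider the left ends $l$ of all such gaps of length $g$, and let $X_g$ consist of the $c^3+1$ smallest of them, or all of them if there are fewer.
We show that every attachment with such a gap has a neighbor in $X_g$.
This suffices, since $1+c(c^3+1)\le3c^4$.

Suppose that $s$ has a gap $(l,l+g)$ with $l<p<l+g$ and has no neighbor in $X_g$.
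Then $X_g$ consists of $c^3+1$ vertices $l_1<l_2<\cdots$, all smaller than $l$.
Let $s_i$ be an attachment with the gap $(l_i,l_i+g)$, let $L_i$ be an $s_i\dd s$ path with interior in $D$, and let $y_i$ be the smallest neighbor of $s$ greater than $l_i$.
We have
\[
l_i<y_i\le l<p<l_i+g<l+g.
\]
So \eqref{sta:close} applies to $L_i$ with each of the intervals $[l_i,y_i]$ and $[l,l_i+g]$, and gives induced cycles of lengths
\[
\|L_i\|+y_i-l_i+2\qquad\text{and}\qquad\|L_i\|+l_i+g-l+2.
\]
Some $c+1$ indices give the same ordered pair of lengths.
We keep only these and renumber them $1,\dots,c+1$ in order.
Subtracting the two lengths shows that $y_i-2l_i$ does not depend on $i$.
Hence $y_i<y_{i+1}$, and since $s$ is not adjacent to $l_{i+1}$, it follows that $y_i<l_{i+1}$.

For $2\le i\le c+1$, let $g_i$ be the length of the gap of $s$ with right end $y_i$.
The left end of this gap is at least $y_{i-1}$ and less than $l_i$.
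Also, $y_i-l_i=(y_1-l_1)+(l_i-l_1)$.
Therefore
\[
l_i-l_1<y_i-l_i<g_i<y_i-l_1.
\]
Using $y_i<l_{i+1}$ and $y_{c+1}<l_1+g$, we obtain $g_2<g_3<\dots<g_{c+1}<g$.
These are $c+1$ different lengths of gaps, a contradiction.
\end{proof}

\subsection{Disjoint spans}

\begin{lemma}\label{lem:disjoint}
Every set of attachments with pairwise disjoint spans has size at most $12c^5$.
\end{lemma}

\begin{proof}
Suppose not.
Then there are attachments $s_0,\dots,s_n$ with $n\ge11c^5+1$, where $s_i$ has span $[l_i,r_i]$ and $r_i<l_{i+1}$.
For $i<j$, an \textit{$(i,j)$-link} is an $s_i\dd s_j$ path with interior in $D\cup\{s_g\mid g<i\text{ or }g>j\}$.
By \eqref{sta:close}, we have:

\sta{\label{sta:link} If $L$ is an $(i,j)$-link, then $G$ has an induced cycle of length $\|L\|+l_j-r_i+2$.}

For $j\ge1$, let $d_j$ be the minimum length of an $s_0\dd s_j$ path with interior in $D$.
By \eqref{sta:link}, $d_j+l_j$ takes at most $c$ values.
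We keep $s_0$ and $m=10c^4+2$ further attachments with the same value, and renumber, so that $d_1>\dots>d_m$.
Let $Q=q_0\dd\cdots\dd q_d$ be a path of length $d=d_m$ from $q_0=s_0$ to $q_d=s_m$ with interior in $D$.
For $0<i<m$, the vertex $s_i$ has no neighbor in $Q\setminus\{s_m\}$, because $d_i>d$.

For $0<i<m$, a \textit{rung for $i$} is a path $R$ from $s_i$ to a vertex $z$, called its \textit{tip}, such that $R\setminus\{s_i\}\subseteq D\setminus Q$ and $z$ is the only vertex of $R$ with a neighbor in $Q$.
We allow $z=s_i$.
Rungs exist, since $D$ is connected and contains neighbors of $s_i$ and of $s_0$.
Let $q_a$ and $q_b$ be the first and last neighbor of $z$ in $Q$.
If $z=s_i$, then $a=b=d$; otherwise $b-a\le2$ by the minimality of $Q$.
The rung $R$ forms a $(0,i)$-link with $q_0\dd Q\dd q_a$ and an $(i,m)$-link with $q_b\dd Q\dd q_d$.
So \eqref{sta:link} gives:

\sta{\label{sta:rung} Over all $i$ and all rungs $R$ for $i$, each of $\lambda(R)=\|R\|+a+l_i$ and $\lambda'(R)=\|R\|-b-r_i$ takes at most $c$ values.
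Their difference is $a+b+l_i+r_i$.}

Let $R_i$ be a shortest rung for $i$, with tip $z_i$ and indices $a_i\le b_i$ as above.
There is a set $I\subseteq\poi_{m-1}$ with $|I|>10c^2$ on which $\lambda(R_i)$ and $\lambda'(R_i)$ are both constant.
Write $\lambda'$ for the second constant.
By \eqref{sta:rung}, we have:

\sta{\label{sta:reverse} If $i,j\in I$ and $i<j$, then $a_i+b_i\ge a_j+b_j+2(j-i)$.}

From now on, let $j=\max I$, and let $I'$ be obtained from $I$ by removing its smallest and its two largest members.
Let $i\in I'$.
By \eqref{sta:reverse}, $a_i+b_i<2d$, and so $z_i\in D$.
Also, $2a_i\ge a_i+b_i-2\ge a_j+b_j+2\ge2b_j$.
If $R_i$ touches $R_j$, let $w_i$ be the first vertex of $R_i$, starting from $s_i$, with a neighbor in $R_j$; then $s_i\dd R_i\dd w_i$ is disjoint from $R_j$.
We count the members of $I'$ in four cases.

\medskip
\textit{Case 1: $R_i$ does not touch $R_j$.}
Since $a_i\ge b_j$, the paths $R_i$, $q_{a_i}\dd Q\dd q_{b_j}$, and $R_j$ form an $(i,j)$-link of length $\|R_i\|+\|R_j\|+a_i-b_j+2$.
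By \eqref{sta:link}, $\|R_i\|+a_i-r_i=\lambda'+a_i+b_i$ takes at most $c$ values.
By \eqref{sta:reverse}, this case occurs for at most $c$ indices.

\medskip
\textit{Case 2: $w_i=z_i$.}
Let $u$ be the neighbor of $z_i$ in $R_j$ closest to $s_j$, and let $e=\|s_j\dd R_j\dd u\|$.
If $u\ne z_j$, then $s_j\dd R_j\dd u\dd z_i$ is a rung for $j$.
Hence $e\in\{\|R_j\|-1,\|R_j\|\}$.
The $(i,j)$-link $s_i\dd R_i\dd z_i\dd u\dd R_j\dd s_j$ shows that $\|R_i\|-r_i+e=\lambda'+b_i+e$ takes at most $c$ values, so $b_i$ takes at most $2c$ values.
Since $2b_i-2\le a_i+b_i\le2b_i$, it follows from \eqref{sta:reverse} that each value of $b_i$ occurs at most twice.
This case occurs for at most $4c$ indices.

\medskip
\textit{Case 3: $w_i\ne z_i$, and $w_i$ has a neighbor in $R_j\setminus\{s_j\}$.}
Let $u$ be the neighbor of $w_i$ in $R_j$ closest to $z_j$.
Then $s_i\dd R_i\dd w_i\dd u\dd R_j\dd z_j$ is a rung for $i$ with tip $z_j$.
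By \eqref{sta:rung}, $l_i+r_i$ takes at most $c^2$ values, so this case occurs for at most $c^2$ indices.

\medskip
\textit{Case 4: $w_i\ne z_i$, and $s_j$ is the only neighbor of $w_i$ in $R_j$.}
Then $L=s_i\dd R_i\dd w_i\dd s_j$ is an $(i,j)$-link.
Following $L$ by $R_j$ and $q_{a_j}\dd Q\dd q_0$ gives a $(0,i)$-link, which may use $s_j$ because $j>i$.
By \eqref{sta:link}, each of $\|L\|-r_i$ and $\|L\|+l_i$ takes at most $c$ values.
Again $l_i+r_i$ takes at most $c^2$ values, and this case occurs for at most $c^2$ indices.

\medskip
Altogether $|I|\le3+5c+2c^2\le10c^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
The spans are intervals, and by Lemma~\ref{lem:disjoint} at most $12c^5$ of them are pairwise disjoint.
Hence some set of at most $12c^5$ vertices of $P$ meets every span.
Apply Lemma~\ref{lem:common} to each of these vertices.
\end{proof}

\subsection{Dominated separators}

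Our first application does not require any biclique to be excluded.

\begin{lemma}\label{lem:gyarfas}
Let $c\in\poi$, let $G$ be a graph with $\cl(G)\le c$, and let $I\subseteq V(G)$.
Then there is a set $X$ with $|X|\le\rho+1$ such that $N[X]$ is $I$-balanced.
\end{lemma}

\begin{proof}
Call a connected set \textit{big} if it contains more than half of $I$.
Every two big sets intersect.
We may assume that $G$ has a big component.
Choose a longest path $P$, with a specified end $p$, such that $G\setminus N[P\setminus\{p\}]$ has a big component $D$ that meets $N[p]$.
Any vertex of the big component of $G$ is such a path.

Suppose that $D\setminus N[p]$ has a big component $D'$.
Then $D'$ is a component of $G\setminus N[P]$.
Since $D$ is connected, some $p'\in D\cap N[p]$ has a neighbor in $D'$, and $p'\ne p$.
Adding $p'$ to $P$ contradicts the choice of $P$.
Thus $D\setminus N[p]$ contains no big set.

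By Theorem~\ref{thm:frame}, $D$ is a component of $G\setminus N[X']$ for some $X'$ with $|X'|\le\rho$.
A big set disjoint from $N[X'\cup\{p\}]$ would meet $D$ and therefore lie in $D\setminus N[p]$.
So $X=X'\cup\{p\}$ is as required.
\end{proof}

\section{Reducing to a flow}\label{sec:reduce}

In Sections~\ref{sec:reduce}, \ref{sec:sparse}, and~\ref{sec:flow}, we use the notation of Section~\ref{sec:key}.
Both structural theorems are cases of the following.

\begin{theorem}\label{thm:thin}
Every thin graph has a tree decomposition in which each bag $B$ satisfies $\sigma(B)\le Mh^{147}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tw}, assuming Theorem~\ref{thm:thin}]
We may assume that $G$ has a vertex.
If $G$ is $K_{t,t}$-free and $J$ is a stable set of size $t$, then $\alpha(\bigcap_{v\in J}N[v])\le t$.
Indeed, a stable subset of this intersection that meets $J$ has only one vertex, and one that avoids $J$ has fewer than $t$.

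It follows that a $K_{t,t}$-free graph with $\cl(G)\le c$ is thin for $\sigma=\alpha$ and $M=c+t\le K$, where we choose the set $I$ to be stable.
This gives Theorem~\ref{thm:main}.

For the same reason, such a graph is thin when $\sigma$ is cardinality and $M$ is the maximum size of a set $Y\subseteq V(G)$ with $\alpha(Y)<c+t$.
If $G$ is also $K_{t+1}$-free, then $M\le\binom{c+2t}{t}$ by the Erd\H{o}s--Szekeres bound on Ramsey numbers \cite{ES}.
This gives Theorem~\ref{thm:tw}(a).

Finally, if $G$ has no $K_{t,t}$ subgraph, then $|\bigcap_{v\in J}N[v]|<2t$ for every set $J$ of size $t$.
So $G$ is thin when $\sigma$ is cardinality and $M=c+2t\le K^2$.
This gives Theorem~\ref{thm:tw}(b).
\end{proof}

In the rest of this section, we deduce Theorem~\ref{thm:thin} from the next two results, which are proved in Sections~\ref{sec:sparse} and~\ref{sec:flow}.

\begin{theorem}\label{thm:sparse}
In a thin graph, two independent spread random sets touch with probability at most $h^{-8}$.
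\end{theorem}

\begin{theorem}\label{thm:flow}
Let $a,b$ be distinct nonadjacent vertices of a thin graph $G$.
Suppose that no set $Z\subseteq V(G)\setminus\{a,b\}$ with $\sigma(Z)\le Mh^{145}$ separates $a$ from $b$.
Then there is an $a\dd b$ flow.
\end{theorem}

\begin{lemma}\label{lem:fan}
Let $G$ be thin, and let $H\subseteq V(G)$ be such that every two distinct nonadjacent vertices of $H$ are joined by a flow.
Then $\sigma(H)\le Mh^{143}$.
\end{lemma}

\begin{proof}
Suppose not, and let $I$ be a witness for $H$.
Every small set has at most $M$ vertices in $I$, so a uniformly random vertex of $I$ is spread.
Choose such vertices $y_0,\dots,y_{\rho+1}$ independently.
Let $\mca E$ consist of the pairs $\{0,i\}$ for $i\in\poi_{\rho+1}$ and the pairs $\{i,i+1\}$ for $i\in\poi_\rho$, so that $|\mca E|\le h$.
Fix a flow for every nonadjacent pair in $H$.
For each $e=\{i,j\}\in\mca E$ such that $y_i$ and $y_j$ do not touch, draw a path $Q_e$ from their flow, and let $X_e$ be its core.
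These draws are independent given $y_0,\dots,y_{\rho+1}$.
We bound the probabilities of three kinds of events; an event involving an undefined path does not occur.
\begin{itemize}
\item For $i\ne j$, the vertices $y_i$ and $y_j$ touch with probability at most $h^{-8}$, by Theorem~\ref{thm:sparse}.
\item Let $e\in\mca E$ and $k\notin e$.
Given the ends of $Q_e$, the vertex $y_k$ is independent of $Q_e$.
By (F2) and Theorem~\ref{thm:sparse}, it touches $Q_e^*$ with probability at most $h^{-4}+h^{-8}$.
\item Let $e,f\in\mca E$ be distinct, and condition on $y_0,\dots,y_{\rho+1}$.
If $Q_e^*$ touches $Q_f^*$, then $Q_e^*$ touches $Q_f^*$ but not $X_f$, or some vertex of $X_f$ touches $Q_e^*$ but not $X_e$, or $X_e$ touches $X_f$.
By (F2) and Theorem~\ref{thm:sparse}, the total probability is at most $h^{-4}+h\cdot h^{-4}+h^{-8}$.
\end{itemize}
There are at most $2h^2$ events, each of probability at most $3h^{-3}$.
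Since $h>6$, some outcome avoids them all.

For this outcome, the paths $Q_e$ form an induced subdivision of the graph with edge set $\mca E$, and each has length at least two.
Let $P$ be the union of the paths $Q_{\{i,i+1\}}$ for $i\in\poi_\rho$.
For $i\in\poi_{\rho+1}$, let $s_i$ be the neighbor of $y_i$ in $Q_{\{0,i\}}$, and let $D$ be the union of the sets $Q_{\{0,i\}}\setminus\{y_i,s_i\}$.
Then $(P,D)$ is a frame, and each $s_i$ is an attachment whose only neighbor in $P$ is $y_i$.
This contradicts Theorem~\ref{thm:frame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $G$ be thin, and define $k=Mh^{146}$.

\sta{\label{sta:separator} For every $I\subseteq V(G)$, there is an $I$-balanced set $Z$ with $\sigma(Z)\le k$.}

Suppose not.
Then for every $Z$ with $\sigma(Z)\le k$, a unique component $\beta(Z)$ of $G\setminus Z$ contains more than half of $I$.
Call a vertex $v$ \textit{light} if there is a set $Z_v$ with $\sigma(Z_v)\le Mh^{145}$ and $v\notin Z_v\cup\beta(Z_v)$.
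In that case $N[v]$ is disjoint from $\beta(Z_v)$.
Let $H$ be the set of vertices that are not light.
If $a,b\in H$, and $Z$ avoids $a,b$ and satisfies $\sigma(Z)\le Mh^{145}$, then $a,b\in\beta(Z)$.
So Theorem~\ref{thm:flow} and Lemma~\ref{lem:fan} give $\sigma(H)\le Mh^{143}$.

Apply Lemma~\ref{lem:gyarfas} to $G\setminus H$ and $I\setminus H$.
We obtain a set $X$ of at most $\rho+1$ light vertices such that no component of $G\setminus(H\cup N[X])$ contains more than half of $I$.
Let $Z=H\cup\bigcup_{v\in X}Z_v$.
Then $\sigma(Z)\le(\rho+2)Mh^{145}\le k$.
For each $v\in X$ we have $\beta(Z)\subseteq\beta(Z_v)$, so $\beta(Z)$ is disjoint from $H\cup N[X]$.
This contradiction proves \eqref{sta:separator}.

\medskip
The rest is the standard construction of a tree decomposition from balanced separators; see \cite{CHLS} for the case $\sigma=\alpha$.
Since $5k\le Mh^{147}$, it suffices to prove the following.

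\sta{\label{sta:decompose} If $W\subseteq U\subseteq V(G)$ and $\sigma(W)\le4k$, then $G[U]$ has a tree decomposition in which some bag contains $W$ and every bag $B$ satisfies $\sigma(B)\le5k$.}

We use induction on $|U|$.
We may assume that $\sigma(U)>5k$ and, by adding vertices to $W$, that $\sigma(W)=4k$.
Let $I$ be a witness for $W$.
By \eqref{sta:separator}, $G[U]$ has an $I$-balanced set $Z$ with $\sigma(Z)\le k$.
Let $A$ be a component of $G[U]\setminus Z$.
The set $I\setminus(A\cup Z)$ has at least $k$ vertices and does not touch $A$.
Hence $\sigma(W\cap A)\le3k$ and $A\cup Z\ne U$.
By induction, $G[A\cup Z]$ has a suitable tree decomposition with a bag containing $(W\cap A)\cup Z$.
Joining these bags, over all $A$, to a new bag $W\cup Z$ proves \eqref{sta:decompose}.
\end{proof}

\section{From spread sets to short cycles}\label{sec:sparse}

In this section, we show that spread sets that often touch force induced cycles of all the lengths $4,6,\dots,2c+4$.

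\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Define
\[
\eps=h^{-11},\qquad\delta=\eps^{13}=h^{-143},\qquad\gamma=\frac{c}{c+t}.
\]
Since $K=\binom{c+t}{c}\ge\gamma^{-c}$, we have $\gamma^{c+2}\ge K^{-3}\ge\eps$.
Also, $K\le1/\eps$ and $c+2\le1/\eps$.

Suppose that independent spread sets $X,X'$ touch with probability greater than $h^{-8}$.
Choose $x\in X$ and $x'\in X'$ uniformly at random, and let $\mu$ be the average of the distributions of $x$ and $x'$.
Then $\mu(F)\le\delta$ for every small set $F$.
The vertices $x,x'$ touch with probability greater than $h^{-10}$, so two independent samples from $\mu$ touch with probability at least $h^{-10}/2\ge\eps$.

A vertex $v$ is \textit{bad} for a set $W$ if $\mu(W\setminus N[v])<\gamma\mu(W)$.

\sta{\label{sta:bad} If $\mu(W)>K\delta$, then the set of vertices that are bad for $W$ has measure at most $\delta$.}

It is enough to show that this set is small.
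If it is not, let $I$ be a subset of size $c+t$ as in the definition of a thin graph.
Draw $u$ from $\mu$ conditioned on $W$, and let $\xi=|N[u]\cap I|$.
Then $\Ex\,\xi>(1-\gamma)(c+t)=t$.
Since $\binom{\xi}{t}\ge\xi-t+1$, we get $\Ex\binom{\xi}{t}>1$.
The set $I$ has $K$ subsets of size $t$, so one of them, say $J$, satisfies $\mu(\bigcap_{v\in J}N[v])>\mu(W)/K>\delta$.
But this intersection is small.
This proves \eqref{sta:bad}.

\medskip
Call an ordered pair $(a,a')$ of vertices \textit{poor} if $\mu(N[a]\cap N[a'])<\eps^9$.
For $U\subseteq V(G)$, let $\phi(U)$ be the $(\mu\times\mu)$-measure of the set of poor pairs in $U\times U$.
If $z$ is drawn from $\mu$, then $\Ex\,\mu(N[z])\ge\eps$ and $\Ex\,\phi(N[z])\le\eps^9$.
So some set $U=N[z]$ satisfies $\mu(U)-\phi(U)/(2\eps^8)\ge\eps/2$.
In particular,
\[
\mu(U)\ge\eps/2\qquad\text{and}\qquad\phi(U)\le2\eps^8.
\]
Fix $m$ with $2\le m\le c+2$, and read $m+1$ as $1$ in subscripts.

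\sta{\label{sta:branch} There are distinct, pairwise nonadjacent vertices $a_1,\dots,a_m$ such that for every $i\in\poi_m$, the set
\[
W_i=(N[a_i]\cap N[a_{i+1}])\setminus\bigcup_{j\notin\{i,i+1\}}N[a_j]
\]
has measure at least $\eps^{10}$.}

Let $U_0=U$.
For $j=1,\dots,m$, draw $a_j$ from $\mu$ conditioned on the set of vertices of $U_{j-1}$ that are not bad for $U_{j-1}$, and let $U_j=U_{j-1}\setminus N[a_j]$.
Inductively, $\mu(U_j)\ge\gamma^j\eps/2\ge\eps^2/2$.
So by \eqref{sta:bad}, we always condition on a set of measure at least $\eps^2/2-\delta\ge\eps^3$.
Thus the vertices $a_j$ are distinct and pairwise nonadjacent, and
\[
\Pr(a_j=v\mid a_1,\dots,a_{j-1})\le\eps^{-3}\mu(v)\qquad\text{for every vertex }v.
\]
Consequently, given $a_1,\dots,a_{j-1}$, the joint distribution of any $r$ of the later vertices is at most $\eps^{-3r}$ times the product measure.
In particular, $(a_i,a_{i+1})$ is poor with probability at most $\eps^{-6}\phi(U)\le2\eps^2$.

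Let $W_i^0=N[a_i]\cap N[a_{i+1}]$.
For $j\in\poi_m$, let $W_i^j=W_i^{j-1}$ if $j\in\{i,i+1\}$, and let $W_i^j=W_i^{j-1}\setminus N[a_j]$ otherwise.
For $j\notin\{i,i+1\}$, let $E_{i,j}$ be the event that $\mu(W_i^{j-1})>K\delta$ and $a_j$ is bad for $W_i^{j-1}$.
The set $W_i^{j-1}$ is determined by $a_1,\dots,a_{j-1},a_i,a_{i+1}$, and for each choice of these, the values of $a_j$ that cause $E_{i,j}$ have measure at most $\delta$ by \eqref{sta:bad}.
Conditioning on $a_1,\dots,a_{j-1}$ leaves at most three relevant vertices, so $\Pr(E_{i,j})\le\eps^{-9}\delta=\eps^4$.

Since $2m\eps^2+m^2\eps^4<1$, there is an outcome in which no pair $(a_i,a_{i+1})$ is poor and no event $E_{i,j}$ occurs.
For this outcome, induction on $j$ gives $\mu(W_i^j)\ge\gamma^j\eps^9\ge\eps^{10}>K\delta$.
As $W_i=W_i^m$, this proves \eqref{sta:branch}.

\medskip
For $i=1,\dots,m$ in turn, choose $b_i\in W_i$ that is not bad for any of $W_{i+1},\dots,W_m$, and then delete $N[b_i]$ from these sets.
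At every step, each set has measure at least $\gamma^m\eps^{10}\ge\eps^{11}$, which exceeds both $K\delta$ and $m\delta$.
So by \eqref{sta:bad} the choice is always possible.
Now $a_1\dd b_1\dd\cdots\dd a_m\dd b_m\dd a_1$ is an induced cycle of length $2m$.
There are $c+1$ choices of $m$, contrary to $\cl(G)\le c$.
\end{proof}

\section{From an inseparable pair to a flow}\label{sec:flow}

In this section, we prove Theorem~\ref{thm:flow}.
We need a distribution on paths whose cores are spread and whose members are all shortest for one weight function.
It is provided by the following classical result.

\begin{theorem}[Kakutani \cite{Kakutani}]\label{thm:kakutani}
Let $\Delta$ be a nonempty compact convex subset of a Euclidean space.
Suppose that $\Phi$ assigns to each $x\in\Delta$ a nonempty convex set $\Phi(x)\subseteq\Delta$, and that $\{(x,y)\mid y\in\Phi(x)\}$ is closed.
Then $x\in\Phi(x)$ for some $x\in\Delta$.
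\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Define $\eta=h^{-145}$ and $n=|V(G)|$.
Let $\mca Q$ be the set of $a\dd b$ paths, each ordered from $b$ to $a$, and let $\mca F$ be the set of small sets.
Both are nonempty.

We first define the cores.
Let $Q\in\mca Q$, let $q$ be the neighbor of $b$ in $Q$, and let $P=Q^*\setminus\{q\}$.
Let $D$ be the component of $G\setminus N[P]$ that contains $b$.
By Theorem~\ref{thm:frame}, there is $X\subseteq P$ with $|X|\le\rho$ and $N(D)\subseteq N(X)$.
Let $X_0(Q)=X\cup\{q\}$, and let $X(Q)$ consist of $X_0(Q)$ and the predecessors on $Q$ of the vertices of $X$.
Then $X(Q)\subseteq Q^*$ and $1\le|X(Q)|\le2\rho+1\le h$.

\sta{\label{sta:first} Let $Q\in\mca Q$, and let $R$ be a path starting at $b$.
If $s$ is the first vertex of $R\setminus\{b\}$ in $N[Q^*]$, then $s\in N[X_0(Q)]$.}

Indeed, if $s\notin N[q]$, then $s\in N[P]$.
All earlier vertices of $R$ lie outside $N[P]$, and hence in $D$.
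So $s\in N(D)\subseteq N(X)$, which proves \eqref{sta:first}.

\medskip
Let $w$ assign a positive weight to every vertex other than $a$ and $b$, and weight zero to $a$ and $b$.
A path in $\mca Q$ is \textit{$w$-shortest} if it has minimum total weight.

\sta{\label{sta:uncross} If $Q$ and $Q'$ are $w$-shortest and their interiors touch, then $X(Q)$ touches $X(Q')$.}

Let $s$ be the first vertex of $Q^*$ that touches $(Q')^*$, and let $s'$ be the first vertex of $(Q')^*$ that touches $Q^*$.
By \eqref{sta:first}, there are $u'\in X_0(Q')$ and $u\in X_0(Q)$ with $s\in N[u']$ and $s'\in N[u]$.
By the choice of $s$ and $s'$, the vertex $u$ does not precede $s$ on $Q$, and $u'$ does not precede $s'$ on $Q'$.
If $s=u$ or $s'=u'$, then we are done, so assume otherwise.
Each of the sets
\[
(b\dd Q\dd s)\cup(u'\dd Q'\dd a)\qquad\text{and}\qquad(b\dd Q'\dd s')\cup(u\dd Q\dd a)
\]
is connected and so contains a member of $\mca Q$.
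Their weights add up to at most $w(Q)+w(Q')$ minus the weight of the vertices of $Q$ strictly between $s$ and $u$.
As $Q$ and $Q'$ are $w$-shortest, there are no such vertices.
Thus $s$ is the predecessor of $u$, and so $s\in X(Q)\cap N[u']$.
This proves \eqref{sta:uncross}.

\medskip
For a probability distribution $\nu$ on $\mca F$ and a vertex $v\notin\{a,b\}$, define
\[
p_\nu(v)=\Pr_{F\sim\nu}(v\in F)\qquad\text{and}\qquad w_\nu(v)=1+\frac{n}{\eta}\max\{0,\,p_\nu(v)-\eta\}.
\]

\sta{\label{sta:avoid} If $Q$ is $w_\nu$-shortest, then $p_\nu(v)\le2\eta$ for all $v\in Q^*$.}

Let $Z=\{v\notin\{a,b\}\mid p_\nu(v)>\eta\}$, and let $I$ be a witness for $Z$.
Then $\eta|I|\le\Ex_{F\sim\nu}|F\cap I|\le M$, so $\sigma(Z)\le Mh^{145}$.
By hypothesis, some path in $\mca Q$ avoids $Z$, and its weight is less than $n$.
A vertex with $p_\nu(v)>2\eta$ has weight greater than $n$.
This proves \eqref{sta:avoid}.

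\medskip
Let $\Delta$ be the set of pairs $(\pi,\nu)$, where $\pi$ is a probability distribution on $\mca Q$ and $\nu$ is one on $\mca F$.
Let $\Phi(\pi,\nu)$ consist of all $(\pi',\nu')\in\Delta$ such that $\pi'$ is supported on $w_\nu$-shortest paths and $\nu'$ is supported on sets $F\in\mca F$ that maximize $\Ex_{Q\sim\pi}|X(Q)\cap F|$.
This set is nonempty and convex.
The quantities being optimized depend continuously on $(\pi,\nu)$, so the graph of $\Phi$ is closed.
Let $(\pi,\nu)$ be a fixed point given by Theorem~\ref{thm:kakutani}, and draw $Q$ from $\pi$.
By \eqref{sta:avoid},
\[
\max_{F\in\mca F}\Ex_Q|X(Q)\cap F|=\Ex_{F\sim\nu}\,\Ex_Q|X(Q)\cap F|=\Ex_Q\sum_{v\in X(Q)}p_\nu(v)\le2h\eta\le h^{-143}.
\]
Hence (F1) holds.

To prove (F2), let $Y$ be a connected set, and call $Q\in\mca Q$ \textit{exposed} if $Y$ touches $Q^*$ but not $X(Q)$.

\sta{\label{sta:exposed} If $Q$ and $Q'$ are exposed, then their interiors touch.}

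Suppose not.
Since $b$ has a neighbor in $X(Q)$, we have $b\notin Y$.
The set $\{b\}\cup(Q')^*\cup Y$ is connected, so it contains a path $R$ from $b$ to a vertex of $Y\cap N[Q^*]$.
The first vertex of $R\setminus\{b\}$ in $N[Q^*]$ is not in $(Q')^*$, so it lies in $Y$.
By \eqref{sta:first}, it touches $X(Q)$, a contradiction.
This proves \eqref{sta:exposed}.

\medskip
Draw $Q$ and $Q'$ independently from $\pi$.
Both are $w_\nu$-shortest.
If both are exposed, then their cores touch, by \eqref{sta:exposed} and \eqref{sta:uncross}.
So (F1) and Theorem~\ref{thm:sparse} give $\Pr(Q\text{ is exposed})^2\le h^{-8}$, which is (F2).
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:tw}.

\section{Lower bounds}\label{sec:lower}

The main example is the random graph familiar from lower bounds on Ramsey numbers.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K=\binom{c+t}{t}$.
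Every bipartite graph satisfies $\tw(G)+1\ge\ta(G)\ge(\tw(G)+1)/2$, so it is enough to bound $\tw(G)+1$ from below.

If $c<360$, then $K\le(t+1)^{360}$, and we take $K_{t-1,t-1}$, which has treewidth $t-1$ and at most one induced cycle length.
If $c\ge360$ and $t<8$, then $K\le(c+1)^7$, and we take a hexagonal grid with at most $c$ vertices and treewidth $\Omega(\sqrt c)$.
So assume that $c\ge360$ and $t\ge8$, and define
\[
r=\lceil c/2\rceil,\qquad L=\binom{r+t}{t},\qquad n=\lfloor L^{1/4}\rfloor.
\]
Then $K\le\prod_{i=1}^t(1+2r/i)\le L^2$.
Also, $L\ge r^8/8!$ and $r\ge180$, so $n\ge12r$.

Choose $p\in(0,1)$ with $p^t=(1-p)^r$, and call this common value $x$.
By the binomial theorem $Lx^2\le1$, and so $n^2x\le1$.
Take disjoint sets $A,B$ of size $n$, and join each pair in $A\times B$ independently with probability $p$.
A \textit{void} is a pair of $r$-subsets of $A$ and $B$ with no edge between them.
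The expected number of copies of $K_{t,t}$ and voids is at most
\[
\frac{(n^2x)^t}{(t!)^2}+\frac{(n^2x)^r}{(r!)^2}<1.
\]
Let $G$ be an outcome with neither.

Suppose that $G$ has an induced path on $2c+3$ vertices.
Its first $c+1$ vertices include $r$ vertices of $A$, and its last $c+1$ vertices include $r$ vertices of $B$; these form a void.
Hence every induced cycle has length in $\{4,6,\dots,2c+2\}$, and $\cl(G)\le c$.

Every tree decomposition of $G$ has an $A$-balanced bag $Z$ (see \cite[Lemma~7.19]{Cygan}).
Suppose that $|Z|\le n/12$.
Collect components of $G\setminus Z$ until they contain at least $r$ vertices of $A$.
They then contain at most $r+n/2$ vertices of $A$, so the other components also contain at least $r$.
One of the two groups contains $r$ vertices of $B$, and we obtain a void.
Therefore $\tw(G)+1>n/12\ge K^{1/8}/24$.
\end{proof}

If $c\ge t$, then $\binom{c+2t}{t}\le2^tK\le K^2$, so Theorem~\ref{thm:lower} also matches Theorem~\ref{thm:tw}(a).
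For smaller $c$, let $G$ be $K_{t,t}$-free with $\cl(G)\le c$, and let $M$ be the maximum size of a set $Y\subseteq V(G)$ with $\alpha(Y)<c+t$.
Since $G$ is $(\tw(G)+1)$-colorable, the argument of Section~\ref{sec:reduce} gives
\[
\frac{M}{c+t}\le\tw(G)+1\le MK^{O(1)}.
\]
For fixed $c$, the number $K$ is polynomial in $t$, and every graph with no stable set of size $t$ is $K_{t,t}$-free.
So Question~\ref{q:EH} has a positive answer exactly if the graphs with $\cl(G)\le c$ have cliques or stable sets of polynomial size, as predicted by the Erd\H{o}s--Hajnal conjecture \cite{EH}.
We have not been able to prove this.
For the subclass of $P_{c+2}$-free graphs, it was proved only recently \cite{HZZ,Nguyen}.

\section{Finding many induced cycles}\label{sec:algo}

In this section, we prove Theorems~\ref{thm:paths} and~\ref{thm:algo}.
We grow a path one vertex at a time and remember only the region in which it can continue.
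By Theorem~\ref{thm:frame}, there are few such regions.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
A \textit{prefix} is a path $P$ from $a$ to a vertex $v$ such that $b\notin P$ and $b$ has no neighbor in $P\setminus\{v\}$.
Its \textit{state} is the triple $(v,\|P\|,D)$, where $D$ is the component of $G\setminus N[P\setminus\{v\}]$ that contains $b$.

The algorithm stores at most one prefix for each state.
It starts with the one-vertex prefix $a$ and processes the stored prefixes in order of length.
A prefix $P$ with state $(v,l,D)$ is processed as follows.
\begin{itemize}
\item If $v$ is adjacent to $b$, record the $a\dd b$ path $P\cup\{b\}$, unless a path of length $l+1$ has already been recorded.
\item Otherwise, let $D'$ be the component of $D\setminus N[v]$ that contains $b$.
For every $v'\in D\cap N(v)$, the set $P\cup\{v'\}$ is a prefix with state $(v',l+1,D')$.
Store it, unless a prefix with this state is already stored.
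\end{itemize}

\noindent\textit{Correctness:}
Every recorded path is an induced $a\dd b$ path.
Conversely, let $p_0\dd\cdots\dd p_m$ be an induced path with $p_0=a$ and $p_m=b$.
For $0\le i<m$, let $(p_i,i,D_i)$ be the state of the prefix $p_0\dd\cdots\dd p_i$.
The path $p_{i+1}\dd\cdots\dd p_m$ does not touch $\{p_0,\dots,p_{i-1}\}$, so $p_{i+1}\in D_i$.
The states produced from a prefix depend only on its state.
By induction on $i$, a prefix with state $(p_i,i,D_i)$ is therefore stored for every $i<m$.
Hence a path of length $m$ is recorded.

\medskip
\noindent\textit{Running time:}
By Theorem~\ref{thm:frame}, the set $D$ in any state is the component containing $b$ of $G\setminus N[X]$, for some $X$ with $|X|\le\rho$.
So there are at most $n^2(n+1)^\rho$ states, and the algorithm runs in time $n^{O(c^9)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $V(G)=\{v_1,\dots,v_n\}$ and $G_i=G[\{v_1,\dots,v_i\}]$.
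For $i=1,2,\dots$, we compute a list with one induced cycle of each length that occurs in $G_i$.
As soon as the list has at least $k$ members, we return $k$ of them.
If this never happens, we return the list for $G_n$.

When step $i$ begins, we know that $\cl(G_{i-1})<k$.
For every two distinct neighbors $a,b$ of $v_i$ in $G_{i-1}$, apply Theorem~\ref{thm:paths} with $c=k$ to the graph $G_{i-1}\setminus(N(v_i)\setminus\{a,b\})$.
Adding $v_i$ to the induced $a\dd b$ paths of this graph gives exactly the induced cycles of $G_i$ that contain $a,v_i,b$.
So we find all lengths that are new in $G_i$.
Theorem~\ref{thm:paths} is used at most $n^3$ times in total.
\end{proof}

Finally, we show that the exponent has to depend on $k$.

\begin{theorem}\label{thm:hard}
Deciding whether $\cl(G)\ge k$ is $\mathrm{W}[1]$-hard with parameter $k$.
Unless the Exponential Time Hypothesis fails, it cannot be done in time $f(k)n^{o(k)}$ for any computable function $f$.
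\end{theorem}

\begin{proof}
Let $H$ be a graph whose vertex set is partitioned into cliques $V_1,\dots,V_r$, where $r\ge2$.
Deciding whether $\alpha(H)=r$ is $\mathrm{W}[1]$-hard with parameter $r$, and under the Exponential Time Hypothesis it has no algorithm with running time $f(r)|V(H)|^{o(r)}$; see \cite[Chapters~13 and~14]{Cygan}.

For each $i\in\poi_r$, add two nonadjacent vertices $u_i,u_i'$, each adjacent to all of $V_i$.
Then add the edges $u_i'u_{i+1}$, with subscripts modulo $r$.
An induced cycle of length at least four has at most three vertices in $V_i\cup\{u_i,u_i'\}$, and if it has three, then they are $u_i$, $u_i'$, and one vertex of $V_i$.
So all induced cycles have length at most $3r$, and this length occurs if and only if $\alpha(H)=r$.
Let $G$ be the disjoint union of this graph and cycles of lengths $3,4,\dots,3r-1$.
Then $\cl(G)\ge3r-2$ if and only if $\alpha(H)=r$.
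\end{proof}

\end{document}
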